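\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\pf}[1]{\medskip\noindent\textit{Proof of #1.}}

\title{Boundary singular sets of positive solutions\\ of the Lane--Emden equation\\[2mm]
\large Ensembles singuliers au bord des solutions positives\\ de l'\'equation de Lane--Emden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
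We consider positive solutions of $-\Delta u=u^q$ in a smooth domain of $\RR^N$ which vanish on the boundary outside a closed set $\Sigma$. No bound is assumed near $\Sigma$. If $\Sigma$ lies in a submanifold of dimension $N-n$ and $q>\frac{n+2}{n-2}$, the energy is locally finite. For $\frac{n+2}{n-2}<q<\frac{n+1}{n-3}$ we determine the blow-up profile at almost every point of the submanifold. For $q>\frac{n+1}{n-3}$ the set $\Sigma$ is removable. For arbitrary $\Sigma$, the singular set is either empty or of packing dimension at least $N-4-\frac4{q-1}$. The last two statements exclude finitely many values of $q$.

\medskip
\noindent\textbf{R\'esum\'e.} Nous \'etudions les solutions positives de $-\Delta u=u^q$ nulles au bord en dehors d'un ferm\'e $\Sigma$, sans hypoth\`ese de croissance. Nous obtenons des r\'esultats d'\'energie finie, de classification et d'\'eliminabilit\'e lorsque $\Sigma$ est contenu dans une sous-vari\'et\'e, et une minoration de la dimension de l'ensemble singulier dans le cas g\'en\'eral.
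\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
Soit $u$ une solution de \eqref{E}. Supposons $\Sigma$ contenu dans une sous-vari\'et\'e $\Gamma\subset\partial\Omega$ de dimension $N-n$. Si $q>q_2(n)$, l'\'energie de $u$ est localement finie (Th\'eor\`eme~\ref{T1}). Si $q_2(n)<q<q_3(n)$, le profil de $u$ en presque tout point de $\Gamma$ est nul ou donn\'e par \eqref{model}. Si $q>q_3(n)$ et si $2(q+1)/(q-1)$ n'est pas entier, $\Sigma$ est \'eliminable (Th\'eor\`eme~\ref{T2}). Pour un ferm\'e quelconque, le Th\'eor\`eme~\ref{T3} minore la dimension de l'ensemble singulier.

\section{Introduction and main results}

Let $\Omega\subset\RR^N$, $N\ge3$, be a smooth open set with $0\in\partial\Omega$, let $\Sigma\subset\partial\Omega$ be closed, and let $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\Sigma)$ satisfy
\begin{equation}\label{E}
\left\{\begin{alignedat}{2}
-\Delta u&=u^q,\quad u\ge0&&\quad\text{in }\Omega,\\
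u&=0&&\quad\text{on }\partial\Omega\setminus\Sigma .
\end{alignedat}\right.
\end{equation}
A boundary point is \emph{regular} if $u$ extends continuously by $0$ to the boundary in a neighborhood of it. The other boundary points form a closed set $\Sing(u)\subset\Sigma$. We ask how small this set can be, and how $u$ behaves near it when it is not reduced to isolated points.

For an integer $n\ge3$ put
\[
q_1(n)=\frac{n+1}{n-1},\qquad q_2(n)=\frac{n+2}{n-2},\qquad q_3(n)=\frac{n+1}{n-3}\quad(q_3(3)=\infty),
\]
and set
\[
a=\frac2{q-1},\qquad m=2a+2=2\,\frac{q+1}{q-1}.
\]
Thus $q>q_2(n)$ means $m<n$, and $q>q_3(n)$ means $m<n-1$. Bidaut-V\'eron, Ponce and V\'eron \cite{BPV1}, \cite[Theorem 1.1]{BPV2} proved that the problem
\begin{equation}\label{sph}
-\Delta'\omega=a(a+2-n)\,\omega+\omega^q\quad\text{in }S^{n-1}_+,\qquad \omega=0\quad\text{on }\partial S^{n-1}_+,
\end{equation}
has a positive solution if and only if $q_1(n)<q<q_3(n)$, and that this solution $\omega_0$ is unique. With $k=N-n$, it gives the solution
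\begin{equation}\label{model}
u_0(x',x'')=|x'|^{-a}\,\omega_0(x'/|x'|),\qquad (x',x'')\in\RR^n_+\times\RR^k,
\end{equation}
which is singular along a $k$-plane of the boundary.

The same authors classified the singularities when $\Sigma=\{0\}$ and $q\ne q_2(N)$. Above $q_2(N)$ they need the assumption $u\le C|x|^{-a}$, under which the singularity is removable for $q\ge q_3(N)$. The exponent $q_2(N)$ was studied by Xiong \cite{X}. For sets of positive dimension the literature on \eqref{E} is mostly concerned with existence. Solutions singular along a $k$-dimensional submanifold were constructed by del Pino, Musso and Pacard \cite{DMP} for $q$ close to $q_1(n)$, and by Ao, Katayama and Wei \cite{AKW} in a larger part of the interval $(q_1(n),q_2(n))$. Removable boundary sets are well understood for the equation with absorption \cite{MV}, where one has the Keller--Osserman estimate. No such pointwise estimate is at our disposal when $q>q_2(N)$.

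Our first result replaces it by an integral estimate. In the next two theorems, $\Gamma\subset\partial\Omega$ is a smooth $k$-dimensional submanifold through $0$, $n=N-k\ge3$, and $\Sigma\subset\Gamma$ near $0$. Nothing is assumed away from $0$. The value $k=0$ is allowed, but our subject is $k\ge1$.

\begin{theorem}\label{T1}
If $q>q_2(n)$, then every solution of \eqref{E} has finite energy near $0$. More precisely, there are a neighborhood $V$ of $0$ and a constant $C$, which may depend on $u$, such that
\[
\int_{\Omega\cap V\cap\{\dist(x,\Gamma)<r\}}|\nabla u|^2\le C\,r^{\,n-m}\qquad\forall r>0 .
\]
\end{theorem}

This is the rate of $u_0$. For $q_1(n)<q\le q_2(n)$ the energy of $u_0$ is infinite, so the range of $q$ is optimal.

We can now describe the singularities. For $y\in\Gamma$, let $\mathbb H_y$ be the open tangent half-space of $\Omega$ at $y$, and let $x'$ be the component of $x\in\mathbb H_y$ orthogonal to $T_y\Gamma$.

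\begin{theorem}\label{T2}
Let $u$ be a solution of \eqref{E}.

$(i)$ If $q_2(n)<q<q_3(n)$, then for $\mathcal H^k$-almost every $y\in\Gamma$ near $0$, the functions $r^a u(y+rx)$ converge as $r\to0$, locally uniformly in $\mathbb H_y$. The limit is either $0$ or $|x'|^{-a}\omega_0(x'/|x'|)$.

$(ii)$ If $q>q_3(n)$ and $m\notin\NN$, then $0$ is a regular point.
\end{theorem}

By \eqref{model}, the threshold $q_3(n)$ in $(ii)$ cannot be lowered. We then turn to arbitrary closed sets. It turns out that a nonempty singular set must fill a large part of the boundary.

\begin{theorem}\label{T3}
Let $q>q_2(N)$ with $m\notin\NN$, and let $u$ be a solution of \eqref{E}, where $\Sigma\subset\partial\Omega$ is any closed set. If $\Sing(u)\neq\emptyset$, then

$(i)$ $\Sing(u)$ has packing dimension at least $N-4-\frac{4}{q-1}$;

$(ii)$ $\Sing(u)$ cannot be covered by countably many smooth submanifolds of $\partial\Omega$ of dimension less than $N-3-\frac4{q-1}$.
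\end{theorem}

\begin{remark}
Assertion $(ii)$ is sharp. Indeed, if $k$ is the first integer larger than $N-3-\frac4{q-1}$, then $q_2(n)<q<q_3(n)$ and \eqref{model} is singular on a $k$-plane. We do not know whether $N-4$ can be replaced by $N-3$ in $(i)$. This is so, for the upper Minkowski dimension, if one assumes $u\le C\dist(\cdot,\Sigma)^{-a}$; see Remark~\ref{R3}.
\end{remark}

\begin{remark}
The condition $m\notin\NN$ excludes the finitely many exponents $q_2(j)$, $3\le j<N$. At these values the energy of a sequence of solutions can concentrate on a set of codimension $j$, and we do not treat them in Theorems~\ref{T2}$(ii)$ and \ref{T3}. They are allowed in Theorem~\ref{T1}, and none of them lies in the range of Theorem~\ref{T2}$(i)$. We have nothing to add on the classification at $q=q_2(N)$.
\end{remark}

The proofs rest on the tensor
\[
S=|\nabla u|^2I-m\,\nabla u\otimes\nabla u ,
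\]
which is divergence free up to terms of lower order. Pointwise it is indefinite. We show that, because $u\ge0$, it is nonnegative on average up to a controlled error, and that this persists up to the boundary. It then behaves like a stationary generalized varifold of dimension $N-m$ in the sense of \cite{AS}, and we can use barriers, as in the extension theorems for minimal varieties \cite{HL,Me}.

The positivity comes from cutting the superlevel sets into parallel segments, any two of which attract each other. This idea belongs to the theory of continuous Steiner symmetrization \cite{Br,CHVY}. As far as we know, a localized virial estimate of the same kind also drives the recent proof of the Lane--Emden conjecture \cite{OAI}, and we claim no priority for this mechanism. Lemma~\ref{mono} is a version, along a submanifold, of Pacard's monotonicity formula \cite{P}. The sign in \eqref{poh} is that of the Poho\v zaev identity of \cite{BPV1}.

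\section{Proofs of the results}

Throughout, $q>q_2(N)$, so that $2<m<N$. We work in a neighborhood of $0$ which may shrink finitely many times, and all radii are small. We extend $u$ by $0$ outside $\Omega$, and volume integrals are taken over $\Omega$. We write $z=\dist(\cdot,\partial\Omega)$ and $\delta=\dist(\cdot,\Sigma)$; $\pi$ is the projection on $\partial\Omega$ and $\nu$ the outward normal. The constants $C,c,\kappa>0$ may change from line to line, and $\kappa$ depends only on $N$ and $q$.

By elliptic regularity, $u$ is $C^2$ up to $\partial\Omega\setminus\Sigma$. The tensor $\big(\frac12|\nabla u|^2-\frac{u^{q+1}}{q+1}\big)I-\nabla u\otimes\nabla u$ is divergence free, and
\begin{equation}\label{u2}
u^{q+1}=|\nabla u|^2-\tfrac12\Delta u^2 .
\end{equation}
Hence every $C^3$ vector field $X$ with compact support in $\overline\Omega\setminus\Sigma$ satisfies
\begin{equation}\label{I}
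\int S:DX+\frac a2\int u^2\,\Delta\dv X=-\frac m2\int_{\partial\Omega\setminus\Sigma}u_\nu^2\;X\cdot\nu .
\end{equation}

We shall use four elementary estimates. First, for every $x\in\overline\Omega$,
\begin{equation}\label{L1}
\int_{B_r(x)}u\le C r^{N-a}.
\end{equation}
If $B_{2r}(x)\subset\Omega$, this follows by testing \eqref{E} with a power of a cut-off function. Otherwise, choose a smooth domain $D\subset\Omega$ of size $r$ containing $\Omega\cap B_r(x)$, and a ball $B'$ of radius $cr$ whose double lies in $D$. The Green function of $D$ satisfies
\[
\int_DG_D(\cdot,y)\le Cr\dist(y,\partial D)\le C\int_{B'}G_D(\cdot,y).
\]
So the integral of the Poisson kernel over $D$ is also controlled by its integral over $B'$. The Riesz--Herglotz representation of $u$ then gives $\int_Du\le C\int_{B'}u$, and \eqref{L1} follows.

Second, let $\bar u(x)$ be the mean of $u$ on $B_{z(x)/2}(x)$. The weak Harnack inequality and Hopf's barrier, in the interior ball of radius $2z(x)$ tangent at $\pi x$, give
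\begin{equation}\label{hopf}
\bar u(x)\le C\,z(x)\,|u_\nu(\pi x)|\qquad\text{if }\pi x\notin\Sigma .
\end{equation}
Third, for $u\in H^1(B_r)$ and $0<\eps<1$, we have Nash's inequality
\begin{equation}\label{nash}
\int_{B_r}u^2\le\eps r^2\int_{B_r}|\nabla u|^2+C\eps^{-N/2}r^{-N}\Big(\int_{B_r}u\Big)^2 .
\end{equation}
Fourth, take $X=\eta\nabla z$ in \eqref{I}, with a cut-off function $\eta$. On any ball $B_{2r}$ where \eqref{I} is available, we get
\begin{equation}\label{force}
r\int_{\partial\Omega\cap B_{3r/2}}u_\nu^2\le C\int_{B_{2r}}\big(|\nabla u|^2+r^{-2}u^2\big).
\end{equation}

We start with the positivity of $S$ in the interior. Fix a nonzero $\chi_1\in C_c^\infty(B_1)$ with $0\le\chi_1\le1$, and an integer $j\ge\max\{N,q/(q-1)\}$. Set $\chi=\chi_1^j$.

\begin{proposition}\label{key}
Let $u\ge0$ be a classical solution of $-\Delta u=u^q$ in $B_2$. For every unit vector $\xi$ and every $0<\eps<1$,
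\[
\int\chi^2S(\xi,\xi)\ge-C\eps\int_{B_2}|\nabla u|^2-C\eps^{-\kappa}\Big(\int_{B_2}u\Big)^2 .
\]
\end{proposition}

\begin{proof}
Put $M=\int_{B_2}u$ and $H=M^2+\int_{B_2}|\nabla u|^2$. By \eqref{E}, \eqref{u2} and \eqref{nash}, we have $\int_{B_{3/2}}u^q\le CM$ and $\int_{B_1}u^{q+1}\le CH$. Let $G$ be the Newtonian kernel, $g=\chi u^q$ and $v=G*g$.

\step{1} The function $u$ dominates the Green potential of $u^q$ in $B_{3/2}$. Therefore $G*(1_{B_1}u^q)\le u+CM$ in $B_1$. Let $0<\gamma<1$. If $|x-y|\le\gamma\chi_1(x)$, then $\chi(y)\le(1+C\gamma)\chi(x)$. Otherwise $\chi_1(y)\le C|x-y|/\gamma$, and so $\chi(y)G(x-y)\le C\gamma^{-j}$. Hence
\begin{equation}\label{vb}
v\le(1+C\gamma)\,\theta\,g^{1/q}+C\gamma^{-j}M\quad\text{in }B_1,\qquad\text{where }\theta=\chi^{1-1/q}.
\end{equation}
Note that $\theta$ is Lipschitz.

\step{2} Let $e$ be a unit vector. For $0<s<g(x)$, let $J=J(x,s)$ be the component through $x$ of $\{g>s\}\cap(x+\RR e)$. Denote its endpoints by $x^\pm$, and put $p(x,s)=\frac12(x^++x^-)\cdot e$. The sign $\iint$ stands for integration over $\{(x,s):0<s<g(x)\}$. Rellich's identity reads
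\[
\int_{\RR^N}\big(\tfrac12|\nabla v|^2-v_e^2\big)=-\int(x\cdot e)\,g\,v_e=-\iint p\,v_e-\iint(x\cdot e-p)\,v_e .
\]
Since $\partial_eG$ is odd,
\[
\iint p\,v_e=\frac12\iint\!\!\iint\big(p(x,s)-p(y,s')\big)\,\partial_eG(x-y).
\]
Consider two segments $J,J'$ on distinct lines parallel to $e$, with midpoint coordinates $p,p'$. Then $\int_J\int_{J'}\partial_eG=\Phi'(p-p')$, where $\Phi$ is the convolution of three even functions which are nonincreasing on $(0,\infty)$. The function $\Phi$ has the same properties, so $(p-p')\Phi'(p-p')\le0$. Thus $\iint p\,v_e\le0$.

In the remaining term we integrate by parts on each segment. Using $\iint v=\int gv=\int|\nabla v|^2$, we obtain
\[
\int_{\RR^N}\big(v_e^2+\tfrac12|\nabla v|^2\big)\le\iint\frac{v(x^+)+v(x^-)}2 .
\]
We have $g(x^\pm)=s$ and $\theta(x^\pm)\le\theta(x)+C|J|$. So \eqref{vb} gives
\begin{equation}\label{ve}
\int_{\RR^N}\big(v_e^2+\tfrac12|\nabla v|^2\big)\le\frac q{q+1}\int\chi^2u^{q+1}+C\gamma H+C\gamma^{-j}M^2+CR(e),
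\end{equation}
where $R(e)=\iint s^{1/q}|J|$.

\step{3} By polar coordinates and Jensen's inequality, the mean of $|J(x,s)|$ over $e\in S^{N-1}$ is at most
\[
C|\{g>s\}|^{1/N}\le C(Ms^{-1/q})^{1/N}\le C\gamma+C\gamma^{1-N}Ms^{-1/q}.
\]
The mean of $R$ is therefore at most $C\gamma H+C\gamma^{1-N}M^2$. Take $\gamma=\eps^N$. Then some $e$ with $|e-\xi|\le\eps$ satisfies $R(e)\le C\eps H+C\eps^{-\kappa}M^2$.

Finally, $-\Delta(\chi u-v)=u\Delta\chi-2\dv(u\nabla\chi)$, whence $\|\nabla v-\chi\nabla u\|_{L^2(\RR^N)}\le C\|u\|_{L^2(B_1)}$. Insert this and \eqref{u2} in \eqref{ve}, and apply \eqref{nash} with $\eps^2$. We find
\[
\int\chi^2u_\xi^2\le\Big(\frac q{q+1}-\frac12\Big)\int\chi^2|\nabla u|^2+C\eps H+C\eps^{-\kappa}M^2 .
\]
Since $\frac q{q+1}-\frac12=\frac1m$, the proposition follows.
\end{proof}

We need this inequality up to the boundary, and with weights. Call a small $1$-Lipschitz function $t\ge0$ on $\overline\Omega$ a \emph{scale}. A \emph{weight} is a positive function on $\{t>0\}$ whose values on each ball $B_{t(x)/2}(x)$ are comparable, with a fixed constant. For $A\subset\{t>0\}$, let $A^*$ be the union of those balls which are centered in $A$.

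\begin{proposition}\label{wt}
Let $t\le\delta$ be a scale and let $w\le w_1$ be weights, with $\int_{A^*}w_1|\nabla u|^2<\infty$. Let $Q$ be a locally Lipschitz field of nonnegative symmetric matrices, and let $b$ be a function. Assume that both vanish outside $A$ and that
\[
|Q|+t|\nabla Q|+t^2|b|\le w_1\quad\text{on }A .
\]
Then
\[
\int\big(S:Q+b\,u^2\big)\ge-\int_{A^*}w\,|\nabla u|^2-C\int_{A^*}w_1\Big(\frac{w_1}w\Big)^{\kappa}t^{-m}.
\]
If $Q=0$ and the extension of $u$ belongs to $H^1$ near $0$, the condition $t\le\delta$ is not needed.
\end{proposition}

\begin{proof}
Cover $A$ by balls $B_{r_i}(x_i)$ with $x_i\in A$ and $r_i=t(x_i)/5$, whose doubles have bounded overlap, and take a partition of unity. On the $i$-th ball we choose $\eps=c\,w(x_i)/w_1(x_i)$. The term $bu^2$ is then estimated by \eqref{nash} and \eqref{L1}.

For the other term it suffices to prove the following. If $\overline B_{2r}\cap\Sigma=\emptyset$, and $Q\ge0$ is supported in $B_r$ with $|Q|+r|\nabla Q|\le1$, then
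\begin{equation}\label{loc}
\int S:Q\ge-C\eps\int_{B_{2r}}|\nabla u|^2-C\eps^{-\kappa}r^{N-m}.
\end{equation}
By scaling we take $r=1$. Let $\hat z=\min\{z,1\}$. Write $Q=\sum_{i\ge0}Q_i$, where $Q_i\ge0$ is supported in $\{2^{-i-1}\le\hat z\le2^{-i+1}\}$ and $|Q_i|+2^{-i}|\nabla Q_i|\le C$. Replace $Q_i$ by its convolution with the normalized kernel $\chi^2(\cdot/t_i)$, where $t_i=\eps2^{-i-3}$. This changes $Q_i$ by $O(\eps)$, in a slightly larger layer. Now diagonalize $Q_i(y)$, apply Proposition~\ref{key} in $B_{2t_i}(y)$, and integrate in $y$. We get
\[
\int S:Q\ge-C\eps\int_{B_2}|\nabla u|^2-C\eps^{-\kappa}\int_{B_1}\hat z^{-2}\,\hat u^2,
\]
where $\hat u(y)$ is the mean of $u$ on $B_{\hat z(y)/2}(y)$.

Let $0<\tau<1/2$. We use \eqref{L1} where $z\ge\tau$, and \eqref{hopf} where $z<\tau$. By \eqref{force}, \eqref{nash} and \eqref{L1},
\[
\int_{B_1}\hat z^{-2}\hat u^2\le C\tau^{-m}+C\tau\int_{\partial\Omega\cap B_{3/2}}u_\nu^2\le C\tau^{-m}+C\tau\int_{B_2}|\nabla u|^2 .
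\]
The choice $\tau=\eps^{\kappa+1}/4$ gives \eqref{loc}, with a larger $\kappa$.
\end{proof}

Given a smooth $k$-dimensional submanifold $\Gamma\subset\partial\Omega$, possibly a point, set
\[
n=N-k,\qquad\mu=n-m,\qquad\rho^2=z^2+\dist_{\partial\Omega}(\pi x,\Gamma)^2,\qquad Z=\tfrac12\nabla\rho^2 .
\]
Let $p(x)$ be the point of $\Gamma$ nearest to $\pi x$. Let $\Pi$ be the orthogonal projection on $(T_{p(x)}\Gamma)^\perp$, and put $\nabla^\Gamma u=(I-\Pi)\nabla u$. The function $\rho^2$ is smooth and $\rho$ is comparable to $\dist(\cdot,\Gamma)$. The field $Z$ is tangent to $\partial\Omega$, $DZ=\Pi+O(\rho)$, and $|Z|^2=\rho^2+O(\rho^3)$. Consequently
\begin{equation}\label{SZ}
S:DZ=\big(\mu+O(\rho)\big)|\nabla u|^2+m|\nabla^\Gamma u|^2 .
\end{equation}
We also introduce the measure
\[
d\mathfrak c=\rho^{-\mu}\Big(|\nabla^\Gamma u|^2+\rho^{-2}(Z\cdot\nabla u+au)^2\Big)dx .
\]

\begin{lemma}\label{mono}
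Assume that $\mu>0$ and that $u\in H^1$ near $0$. Assume also that \eqref{I} holds for $X=\varphi Z$ whenever $\varphi$ is smooth and supported near $0$. Then there are a neighborhood $V$ of $0$ and a constant $C$ such that
\begin{equation}\label{tube}
\mathfrak c(V)+\tau^{-\mu}\int_{V\cap\{\rho<\tau\}}|\nabla u|^2\le C\qquad\forall\tau>0 .
\end{equation}
If $\Gamma$ is a point $y$ near $0$, and the assumption holds in a neighborhood independent of $y$, then $V$ and $C$ are independent of $y$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off function equal to $1$ near $0$, and let $V'$ be a neighborhood of its support. For $0<\lambda\le\mu$ and small $\tau$, set
\[
t=c(\rho+\tau),\qquad g=(\rho^2+\tau^2)^{-\lambda/2},\qquad\tilde g=\frac g{\rho^2+\tau^2},\qquad h=\frac{\tau^2}{\rho^2+\tau^2}.
\]
Take $X=\zeta gZ$. Since $\nabla g=-\lambda\tilde gZ$, we get from \eqref{SZ}
\begin{equation}\label{SX}
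S:DX=\zeta\Big[(\mu-\lambda+\lambda h)g|\nabla u|^2+mg|\nabla^\Gamma u|^2+m\lambda\tilde g(Z\cdot\nabla u)^2\Big]+O(tg)|\nabla u|^2 .
\end{equation}
Suppose that
\begin{equation}\label{ind}
\sup_\tau\int_{V'}tg\,|\nabla u|^2<\infty ,
\end{equation}
which is the case if $\lambda\le1$.

Let first $\lambda<\mu$. We have $|\Delta\dv X|\le C(\zeta+t)g\,t^{-2}$. Apply Proposition~\ref{wt} with $Q=0$, $w_1=C(\zeta+t)g$ and $w=\eps w_1$, for a small fixed $\eps$. Since $\lambda+m<n$, the integral $\int g\,t^{-m}$ is bounded. So \eqref{I} and \eqref{SX} bound $\int\zeta g|\nabla u|^2$ uniformly in $\tau$. This gives \eqref{ind}, on a smaller neighborhood, for all exponents up to $\lambda+1$. After finitely many steps, \eqref{ind} holds for $\lambda=\mu$.

Now let $\lambda=\mu$. Using $n-\mu=m=2a+2$, we compute
\[
\dv(\zeta\tilde gZ)=2a\,\zeta\tilde g+O\big((\zeta h+t)\tilde g\big),\qquad
\frac a2\,\Delta\dv X=-m\mu a^2\zeta\tilde g+O\big((\zeta h+t)\tilde g\big).
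\]
In \eqref{SX} write $(Z\cdot\nabla u)^2=(Z\cdot\nabla u+au)^2-aZ\cdot\nabla u^2-a^2u^2$, and integrate the middle term by parts. The multiples of $\zeta\tilde gu^2$ cancel in \eqref{I}, which leaves
\[
\int\zeta\Big[\mu gh|\nabla u|^2+mg|\nabla^\Gamma u|^2+m\mu\tilde g(Z\cdot\nabla u+au)^2\Big]\le C+C\int(\zeta h+t)\,\tilde g\,u^2 ,
\]
the last integral being over the support of $\zeta$. We estimate it by Proposition~\ref{wt} with $w_1=C(\zeta h+t)g$ and $w=\eps w_1$. The gradient term is absorbed, in view of \eqref{ind}. The other term is at most $C\int_{V'}(h+t)t^{-n}\le C$. Thus the left-hand side is bounded uniformly in $\tau$. Its first term gives the second bound in \eqref{tube}. The bound on $\mathfrak c(V)$ follows on letting $\tau\to0$.
\end{proof}

\pf{Theorem~\ref{T1}} Here $\mu>0$. The difficulty is that $u$ may a priori grow arbitrarily fast as $\rho\to0$, so that we cannot cut off in the directions of $\Gamma$.

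\step{1} \emph{A polynomial bound.} For $y\in\Gamma$ near $0$ and $\tau>0$, let
\[
\psi=\rho^2-\gamma|p(x)-y|^2-\tau .
\]
Then $\partial_\nu\psi=0$ on $\partial\Omega$. Fix $\gamma>0$ small, and then $r_0\ll\sqrt\gamma$. By \eqref{SZ},
\[
S:D^2\psi\ge\mu|\nabla u|^2\qquad\text{on }\{\psi>0,\ \rho\le2r_0\}.
\]
The closure of this set lies in our neighborhood of $0$ and does not meet $\Gamma$. Take $X=\eta(\rho)\,\psi_+^{l+1}\nabla\psi$ in \eqref{I}, where $l$ is a large integer, $\eta=1$ on $[0,r_0/2]$ and $\eta=0$ on $[r_0,\infty)$. In $\{r_0/2\le\rho\le2r_0\}$ the function $u$ is smooth, so this region contributes a bounded amount to all the integrals below. We obtain
\[
\mu\int\eta\,\psi_+^{l+1}|\nabla u|^2+\int\big(S:Q+bu^2\big)\le C,
\]
with $Q=(l+1)\eta\,\psi_+^l\nabla\psi\otimes\nabla\psi$ and $|b|\le C\psi_+^{l-2}$.

Apply Proposition~\ref{wt} with $t=c\psi_+$, $w_1=C\psi^l$ and $w=\frac\mu2\psi^{l+1}$. For $l\ge\kappa+m$, its last term is bounded. Hence
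\[
\int_{\{\rho\le r_0/2\}}\psi_+^{l+1}|\nabla u|^2\le C,
\]
with $C$ independent of $\tau$ and $y$. Let $\tau\to0$. Given $x$ near $0$, choose $y=p(x)$; then $\psi\ge c\rho(x)^2$ on $B_{c\rho(x)}(x)$. So the energy of $u$ in this ball is at most $C\rho(x)^{-2l-2}$. Summing over a covering, we find that $\rho^\beta|\nabla u|^2$ is integrable near $0$ for some integer $\beta$.

\step{2} \emph{Finite energy.} Let $\beta\ge0$, and assume that $\rho^{\beta+1}|\nabla u|^2$ is integrable near $0$. We show that $\rho^\beta|\nabla u|^2$ is integrable near $0$ too. By Proposition~\ref{wt} with $t=c\rho$ and $Q=0$, the function $\rho^{\beta-1}u^2$ is integrable near $0$. Take
\[
X=\zeta gZ,\qquad g=\frac{\rho^{\beta+2}}{\rho^2+\tau^2},
\]
with a cut-off function $\zeta$ equal to $1$ near $0$. This field is admissible in \eqref{I}. Indeed, cutting it off at $\rho\sim s$ produces an error of at most $C_\tau\int_{\{\rho\le s\}}\rho^{\beta+2}(|\nabla u|^2+\rho^{-2}u^2)$, which tends to $0$ with $s$. By \eqref{SZ},
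\[
S:DX\ge\mu\,\zeta g|\nabla u|^2+S:Q-C\rho^{\beta+1}|\nabla u|^2,\qquad
Q=\Big(\beta+\frac{2\tau^2}{\rho^2+\tau^2}\Big)\zeta g\,\nabla\rho\otimes\nabla\rho\ge0 .
\]
Apply Proposition~\ref{wt} with $t=c\rho$, $b=\frac a2\Delta\dv X$, $w_1=C(\zeta+\rho)g$ and $w=\eps w_1$. Since $\rho^{\beta-m}$ is integrable, $\int\zeta g|\nabla u|^2$ is bounded uniformly in $\tau$. Letting $\tau\to0$ proves the claim.

By induction, $\nabla u\in L^2$ near $0$. In view of \eqref{L1}, $u\in H^1(\Omega\cap V)$ for some neighborhood $V$ of $0$. Its trace on $\partial\Omega$ is zero, because $\Gamma$ has zero surface measure. By Proposition~\ref{wt}, $u/\rho\in L^2$ near $0$. Since $|Z|\le C\rho$, cutting off at $\rho\sim s$ shows that \eqref{I} holds for all fields $\varphi Z$. The theorem now follows from Lemma~\ref{mono}, which also gives $\mathfrak c(V)<\infty$. \qed

\medskip
We shall use two known facts on classical solutions of $-\Delta u=u^q$, $u\ge0$, in a ball $B_2$, when $q>q_2(N)$.
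\begin{itemize}
\item[(A)] There are $\eps_0,\theta_0,C>0$ such that $\int_{B_2}(|\nabla u|^2+u^{q+1})\le\eps_0$ implies $u\le C$ in $B_{\theta_0}$ (Pacard \cite{P}; see also \cite{WW}).
\item[(B)] If $m\notin\NN$, a sequence of solutions which is bounded in $H^1\cap L^{q+1}(B_2)$ has a subsequence converging strongly in $H^1_{\rm loc}\cap L^{q+1}_{\rm loc}$ (Wang and Wei \cite{WW}).
\end{itemize}
They have the following consequence. If $m\notin\NN$ and $\int_{B_2}|\nabla u|^2\le\Lambda$, then, with $M=\int_{B_2}u$ and constants $C,\eps_1$ depending on $\Lambda$,
\begin{equation}\label{rev}
\int_{B_1}|\nabla u|^2\le CM^2,\qquad\text{and}\qquad\sup_{B_1}u\le CM\quad\text{if }M\le\eps_1 .
\end{equation}
Indeed, along any sequence of such solutions with $M\to0$, (B) shows that the energy tends to $0$ locally. By (A), the sequence is then eventually bounded on compact sets. So both inequalities hold for small $M$, by the Harnack and Caccioppoli inequalities. For $M>\eps_1$ the first one is trivial.

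The next result gives the removability criterion used for both Theorem~\ref{T2}$(ii)$ and Theorem~\ref{T3}.

\begin{proposition}\label{rem}
Let $m\notin\NN$. Assume that, in a neighborhood $V$ of $0$, the set $\Sigma$ has zero surface measure and $\nabla u\in L^2$. Assume also that there are smooth functions $0\le\theta_i\le1$ which vanish near $\Sigma\cap V$, tend to $1$ outside $\Sigma$, and satisfy
\begin{equation}\label{cut}
\int_V\Big(|\nabla\theta_i|\,|\nabla u|^2+u^2\sum_{l=1}^3|D^l\theta_i|\Big)\longrightarrow0 .
\end{equation}
Then $0$ is a regular point.
\end{proposition}

\begin{proof}
As before, the extension of $u$ is in $H^1$ near $0$. Using $\theta_i\eta\nabla z$ in \eqref{I} and Fatou's lemma, we see that $u_\nu\in L^2(\partial\Omega)$ near $0$. Using $\theta_iX$, we then see that \eqref{I} holds for \emph{every} smooth $X$ supported near $0$. For $y\in\partial\Omega$ near $0$, put
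\[
E(y,r)=r^{m-N}\int_{B_r(y)}|\nabla u|^2,\qquad u_{y,r}(x)=r^au(y+rx).
\]
Lemma~\ref{mono} with $\Gamma=\{y\}$ gives $E(y,r)\le\Lambda$, uniformly in $y$ and $r$.

\step{1} \emph{No energy concentrates at the boundary.} After scaling, \eqref{rev} applies in each ball $B_{z(x)/2}(x)$. Writing $z=z(x)$, we get
\begin{equation}\label{whit}
\int_{B_{z/4}(x)}|\nabla u|^2\le Cz^{N-2}\bar u(x)^2,\qquad\text{and}\qquad
\sup_{B_{z/4}(x)}u\le C\bar u(x)\quad\text{if }z^a\bar u(x)\le\eps_2 .
\end{equation}
Multiply the first inequality by $z^{-N}$ and integrate in $x$. By \eqref{hopf}, \eqref{force} and Poincar\'e's inequality, for $0<\tau<1$,
\begin{equation}\label{layer}
\int_{B_r(y)\cap\{z<\tau r\}}|\nabla u|^2\le C\tau r\int_{\partial\Omega\cap B_{4r}(y)}u_\nu^2\le C\tau\int_{B_{8r}(y)}|\nabla u|^2 .
\end{equation}
Using \eqref{whit} again in $\{z\ge\tau r\}$, we obtain
\begin{equation}\label{EA}
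E(y,r)\le C\tau\Lambda+C_\tau\Big(\int_{B_2}u_{y,r}\Big)^2 .
\end{equation}

\step{2} \emph{$E(0,r)\to0$ as $r\to0$.} Let $e_N$ be the inward normal at $0$. Let $v$ be a weak $H^1_{\rm loc}(\RR^N)$ limit of $u_r:=u_{0,r}$ along a sequence $r\to0$. The measure $\mathfrak c$ associated with $\Gamma=\{0\}$ is finite. Therefore $x\cdot\nabla u_r+au_r\to0$ in $L^2_{\rm loc}(\RR^N\setminus\{0\})$. It follows that $v=|x|^{-a}\omega(x/|x|)$ with $\omega\in H^1_0(S^{N-1}_+)$, and that the radial derivatives of $u_r$ converge strongly away from $0$.

Apply \eqref{I} to $u_r$ with $X=\eta(|x|)e_N$. Here $\eta$ is nonincreasing, compactly supported, and equal to $1$ near $0$. The right-hand side is nonnegative. With $\phi=x_N/|x|$, we thus have
\[
0\le\int\eta'\Big(|\nabla u_r|^2\phi-m\,\partial_Nu_r\,\partial_{|x|}u_r\Big)+\frac a2\int u_r^2\,\Delta(\eta'\phi).
\]
On $\Omega/r$ we have $\eta'\phi\le O(r)$. By weak lower semicontinuity, the inequality passes to $v$.

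To evaluate it, write $s=|x|$. We use
\[
\partial_Nv=s^{-a-1}(\nabla'\phi\cdot\nabla'\omega-a\phi\omega),\qquad
\int_{S^{N-1}_+}\omega\,\nabla'\phi\cdot\nabla'\omega=\frac{N-1}2\int_{S^{N-1}_+}\omega^2\phi ,
\]
and $\Delta(s^{-2a}\phi)=\big(2a(m-N)-(N-1)\big)s^{-m}\phi$. The coefficient of $\int\omega^2\phi$ is then
\[
a^2(1-m)+\frac{ma(N-1)}2+a^2(m-N)-\frac{a(N-1)}2=\frac{a(N-1)}2 ,
\]
and the inequality becomes
\begin{equation}\label{poh}
0\le\Big(\int_0^\infty\eta'(s)\,s^{N-1-m}\,ds\Big)\int_{S^{N-1}_+}\Big(|\nabla'\omega|^2+\frac{a(N-1)}2\,\omega^2\Big)\phi .
\end{equation}
The first factor is negative, so $\omega=0$. Hence $u_r\to0$ in $L^1_{\rm loc}$, and \eqref{EA} gives $E(0,r)\to0$.

\step{3} \emph{Decay.} There is a constant $C_1$ with the following property. If $v$ is harmonic in $B^+_{1/2}$, vanishes on the flat boundary and has energy at most $1$, then $\vartheta^{m-N}\int_{B^+_\vartheta}|\nabla v|^2\le C_1\vartheta^m$ for $\vartheta<1/8$. Fix such a $\vartheta$ with $C_1\vartheta<1$. We claim that, if $r$ and $E(y,r)$ are small enough, then
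\begin{equation}\label{decay}
E(y,\vartheta r)\le\vartheta^{m-1}E(y,r).
\end{equation}
Suppose that \eqref{decay} fails for $(y_i,r_i)$, with $r_i\to0$ and $E_i=E(y_i,r_i)\to0$. The functions $v_i=E_i^{-1/2}u_{y_i,r_i}$ have energy $1$ in $B_1$ and solve $-\Delta v_i=E_i^{(q-1)/2}v_i^q$. By \eqref{whit}, they are locally bounded in the limiting half-ball $B^+_{1/2}$. So a subsequence converges there in $C^1_{\rm loc}$, to a harmonic function $v$ as above. By \eqref{layer}, the gradients converge strongly in $L^2(B_{1/8})$. This gives $\vartheta^{m-1}\le C_1\vartheta^m$, a contradiction.

By Step 2, there is a small $r_1$ for which $E(y,r_1)$ is small for all $y$ near $0$. Iterating \eqref{decay}, we get $E(y,r)\le Cr^{m-1}$. As $m-1=2a+1$, Poincar\'e's inequality gives $\bar u\le Cz^{1/2}$. By \eqref{whit}, $u\le Cz^{1/2}$ near $0$.
\end{proof}

\pf{Theorem~\ref{T2}} We begin with $(ii)$, where $\mu>1$. By Theorem~\ref{T1}, $\rho^{-1}|\nabla u|^2$ is integrable near $0$. Since $m+1<n$, Proposition~\ref{wt} shows that $\rho^{-3}u^2$ is integrable near $0$ as well. Thus \eqref{cut} holds for the usual cut-off functions $\theta(i\rho)$, and Proposition~\ref{rem} applies.

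We turn to $(i)$, where $n-1<m<n$. In particular $m\notin\NN$. The measure $\mathfrak c$ is finite near $0$ and does not charge $\Gamma$. By the density theorem for Radon measures,
\begin{equation}\label{dens}
\mathfrak c(B_r(y))=o(r^k)\qquad\text{for $\mathcal H^k$-almost every }y\in\Gamma\text{ near }0 .
\end{equation}

We first bound the energy at such points. Let $P$ be the orthogonal projection on the orthogonal complement of $\Pi Z$ in the range of $\Pi$. It has rank $n-1$, so
\[
S:P=-(m-n+1)|\nabla u|^2+m|(I-P)\nabla u|^2 .
\]
Moreover,
\[
|(I-P)\nabla u|^2\le C|\nabla^\Gamma u|^2+C\rho^{-2}(Z\cdot\nabla u+au)^2+C\rho^{-2}u^2 .
\]
Given $x_0\in\overline\Omega\setminus\Gamma$, let $s=c\rho(x_0)$ and $t=(s-|x-x_0|)_+$. Apply Proposition~\ref{wt} with $l\ge m$ and
\[
Q=t^lP,\qquad b=-Ct^l\rho^{-2},\qquad w_1=Ct^l,\qquad w=\tfrac12(m-n+1)\,t^l .
\]
Since $m-n+1>0$, it yields
\begin{equation}\label{ball}
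\int_{B_{s/2}(x_0)}|\nabla u|^2\le Cs^\mu\,\mathfrak c(B_s(x_0))+Cs^{N-m}.
\end{equation}

Fix $y$ satisfying \eqref{dens}, and recall that $\mu+k=N-m$. By \eqref{ball}, \eqref{L1} and \eqref{nash}, the functions $u_{y,r}$ are bounded in $H^1_{\rm loc}(\RR^N\setminus T_y\Gamma)$. By \eqref{u2}, they are bounded in $L^{q+1}_{\rm loc}(\mathbb H_y)$. Let $v$ be a weak limit along a sequence $r\to0$. It solves the equation in $\mathbb H_y$ and vanishes outside $\mathbb H_y$. By \eqref{dens}, it is invariant under the translations of $T_y\Gamma$, and $x'\cdot\nabla v+av=0$.

Hence $v=|x'|^{-a}\omega(x'/|x'|)$, where $\omega\in H^1_0(S^{n-1}_+)$ is a nonnegative weak solution of \eqref{sph}. As $q<q_3(n)$, this problem is Sobolev subcritical, so $\omega$ is a classical solution. By the uniqueness theorem of \cite{BPV2}, $\omega=0$ or $\omega=\omega_0$. The map $r\mapsto u_{y,r}$ is continuous into $L^2_{\rm loc}(\mathbb H_y)$. Its limit set is therefore connected, and so it consists of one of these two functions.

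By (B), the convergence is strong in $H^1_{\rm loc}\cap L^{q+1}_{\rm loc}(\mathbb H_y)$. The limit is smooth in $\mathbb H_y$, so its rescaled energy on small balls is small. By (A), the $u_{y,r}$ are locally bounded in $\mathbb H_y$ for small $r$. The convergence is thus locally uniform. \qed

\pf{Theorem~\ref{T3}} We may take $\Sigma=\Sing(u)$. If $(ii)$ fails, Baire's theorem gives a nonempty relatively open part of $\Sigma$ contained in a single submanifold of dimension $k<N-m-1$. This contradicts Theorem~\ref{T2}$(ii)$.

Suppose that $(i)$ fails. Then $\Sigma$ is a countable union of compact sets of upper Minkowski dimension less than $N-m-2$; see \cite[Chapter 3]{F}. By Baire's theorem, we may assume that $0\in\Sigma$ and that $K=\Sigma\cap\overline B_{r_0}$ has upper Minkowski dimension less than $s'$. Here $0<s'<s<N-m-2$, and $r_0$ is small. In particular, near $0$, the set $\Sigma$ has zero surface measure and
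\begin{equation}\label{mink}
\int\delta^{-m-2}<\infty .
\end{equation}
We shall verify the assumptions of Proposition~\ref{rem}, which will give a contradiction.

\step{1} \emph{A potential.} Let $\sigma$ be the sum over $i\ge0$ of $2^{-is'}$ times the counting measure of a maximal $2^{-i}$-separated subset of $K$. It is a finite measure. Let $\rho_y$ be the function $\rho$ associated with $\Gamma=\{y\}$, and set
\[
U=\int\rho_y^{-s}\,d\sigma(y),\qquad H=\frac1U\int\rho_y^{-s-2}\,d\sigma(y),\qquad\ell=U^{-1/s}.
\]
Multiplying $\sigma$ by a constant, we may assume $\ell\le1$ in $B_{r_0}$. We have $\partial_\nu U=0$ on $\partial\Omega\setminus\Sigma$. Also $U\ge c\,\delta^{s'-s}$, so $U\to\infty$ at $\Sigma$. The functions $U$ and $H$ are weights for the scale $\delta$. By H\"older's inequality and direct differentiation,
\begin{equation}\label{UH}
c\,\ell^{-2}\le H\le C\delta^{-2},\qquad|\nabla U|\le CUH^{1/2},\qquad|D^iU|\le CUH\delta^{2-i}\quad(2\le i\le4).
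\end{equation}
Use \eqref{SZ} and the inequality $S(\xi,\xi)\le|\xi|^2|\nabla u|^2$. Since $s+2<N-m$ and $r_0$ is small,
\[
S:D^2(-\rho_y^{-s})\ge s\rho_y^{-s-2}\big(N-m-s-2-C\rho_y\big)|\nabla u|^2,\qquad\text{so}\qquad
S:D^2(-U)\ge c\,UH|\nabla u|^2 .
\]

\step{2} \emph{The barrier.} Fix $r\ll r_0$. For $0<\tau<1$, set
\[
\psi=r^2(1+\ell)-\rho_0^2-\tau U,\qquad L=(\ell+\tau U)H .
\]
The closure of $\{\psi>0\}$ lies in $\{\rho_0<2r\}$ and does not meet $\Sigma$. On $\{\psi>0\}$ we have $\tau U\le C$. So by \eqref{UH}, with constants independent of $\tau$,
\[
c/\ell\le L\le C\delta^{-2},\qquad|\nabla\psi|^2\le CL,\qquad|D^i\psi|\le CL\delta^{2-i}\quad(2\le i\le4).
\]
Moreover,
\[
S:D^2\psi\ge(c_1L-C)|\nabla u|^2+S:Q_0,\qquad Q_0=\frac{r^2(s+1)}{s^2}\,\frac{\ell}{U^2}\,\nabla U\otimes\nabla U\ge0,
\]
and $|Q_0|+\delta|\nabla Q_0|\le CL$.

Take $X=\psi_+^{l+1}\nabla\psi$ in \eqref{I}; this field is tangent to $\partial\Omega$. Apply Proposition~\ref{wt} with $b=\frac a2\Delta\dv X$ and
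\[
t=c\,\delta\psi_+,\qquad Q=\psi_+^{l+1}Q_0+(l+1)\psi_+^l\nabla\psi\otimes\nabla\psi,\qquad w_1=C\psi^lL,\qquad w=\tfrac{c_1}2\psi^{l+1}L .
\]
For $l\ge\kappa+m$, we obtain from \eqref{mink}
\[
\int\psi_+^{l+1}\big(\tfrac{c_1}2L-C\big)|\nabla u|^2\le C\int_{\{\psi>0\}}L\,\delta^{-m}\le C .
\]
Since $L\ge c/\ell$, the set where $c_1L\le4C$ is contained in a compact set which does not meet $\Sigma$ and does not depend on $\tau$. On that set $\nabla u$ is bounded. Hence $\int\psi_+^{l+1}L|\nabla u|^2\le C$. Let $\tau\to0$, and note that $L\ge\ell H\ge cH^{1/2}\ge c$. We conclude that $H^{1/2}|\nabla u|^2$, and in particular $|\nabla u|^2$, is integrable near $0$.

\step{3} \emph{Conclusion.} Proposition~\ref{wt} with $t=\delta$ and $Q=0$, together with \eqref{mink}, shows that $H^{1/2}\delta^{-2}u^2$ is also integrable near $0$. Let $\theta_i=\theta(U/i)$, where $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. By \eqref{UH},
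\[
|D^j\theta_i|\le CH^{1/2}\delta^{1-j}\,1_{\{U\ge i\}}\qquad(1\le j\le3).
\]
So \eqref{cut} holds by dominated convergence. By Proposition~\ref{rem}, $0$ is a regular point, contrary to $0\in\Sing(u)$. \qed

\begin{remark}\label{R3}
Suppose that $u\le C\delta^{-a}$, and that near $0$ the set $\Sigma$ has upper Minkowski dimension less than $N-3-\frac4{q-1}=N-m-1$. Then $0$ is regular, even if $m\in\NN$. Indeed, $|\nabla u|\le C\delta^{-a-1}$ and $\delta^{-m-1}$ is integrable. So \eqref{cut} holds for cut-off functions built on a regularized distance to $\Sigma$. The assumption $m\notin\NN$ enters Proposition~\ref{rem} only through \eqref{whit}. Here $u^{q-1}\le Cz^{-2}$, and \eqref{whit} follows from the Harnack and Caccioppoli inequalities.
\end{remark}

\end{document}
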